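# Super-reflection from a medium with random gain and loss: exact statistics for any number of modes, and a solution at strong disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the joint distribution of the reflection eigenvalues of a long, isotropically disordered $N$-mode guide whose refractive index fluctuates in both its real and imaginary parts. The result holds for every $N$, with or without reciprocity, and for any mean gain and cross-correlation. It is a logarithmic gas between two hard walls. It contains the known one-mode distribution and the Laguerre ensemble of uniform gain as special cases. Without reciprocity we also solve the problem at finite length. For large $N$, gain fluctuations create two sharp thresholds in a medium that absorbs on average. For one mode with zero mean gain and a 2:1 ratio of real to imaginary variance, we find the reflection statistics at any disorder strength, without the random phase approximation. We also derive the weak-disorder law for telegraph disorder, which corrects the published one.

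---

A disordered medium that amplifies coherently can return more light than it receives. When the gain or loss is the same everywhere, the statistics of the reflected light are well understood. The one-mode distribution at weak disorder was found by Kohler and Papanicolaou [1] for absorption, and by Pradhan and Kumar [2] for gain. For $N$ modes the reflection eigenvalues form the Laguerre ensemble [3]. Recently Fyodorov [4] obtained the stationary $N$-mode law at any strength of Hermitian white noise, again with uniform absorption.

Much less is known when the gain is itself random. Ramakrishna, Das, Vijayagovindan and Kumar [5] found the distribution of the reflectance $r$ for one mode in the random phase approximation (RPA). It has a $1/r^2$ tail, and it changes form when the real part of the index has twice the variance of the imaginary part. Later work on complex disorder includes one-dimensional scaling equations [6], exact Lyapunov exponents for potentials that are real up to a constant complex factor [7], and a proof of ergodicity [8]. We know of no multimode distribution with random gain. Nor do we know of an exact distribution beyond the RPA with independent real and imaginary disorder.

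In this work we supply both. The main result is Eq. (10), which extends Refs. 3 and 5 at once. Its finite-length form is Eq. (15), and its large-$N$ limit is given by Eqs. (16) and (17). The solution beyond the RPA is Eq. (21). Equation (24) treats telegraph disorder.

The medium occupies $0\le x\le L$ and is illuminated from the right. It is linear, and reflection refers throughout to the time-independent wave equation. A single scalar mode obeys

$$E''+k^2[1+\eta(x)]E=0,\qquad \eta=\eta_r(x)+i[\bar\eta+\eta_i(x)],\tag{1}$$

where $\bar\eta<0$ means gain. The reflection amplitude $R=\sqrt r\,e^{i\theta}$ satisfies the imbedding equation

$$\frac{dR}{dL}=2ikR+\frac{ik}{2}\eta(L)(1+R)^2 .\tag{2}$$

For $N$ modes we use coupled-mode equations for the vectors $a_\pm$ of right- and left-moving amplitudes:

$$\frac{d}{dx}\begin{pmatrix}a_+\\a_-\end{pmatrix}=i\begin{pmatrix}V_{11}&V_{12}\\-V_{21}&-V_{22}\end{pmatrix}\begin{pmatrix}a_+\\a_-\end{pmatrix},\qquad V=V_r+iV_i+\frac{i\sigma}{4},\qquad V_\nu=\begin{pmatrix}F_\nu&B_\nu\\B_\nu^\dagger&\tilde F_\nu\end{pmatrix}.\tag{3}$$

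The Hermitian matrices $V_r$ and $V_i$ represent the fluctuations of the real and imaginary parts of the index. The constant $\sigma$ is the mean absorption rate, negative for gain. The reflection matrix, defined by $a_+=Ra_-$, obeys

$$\frac{dR}{dL}=i\,(V_{12}+V_{11}R+RV_{22}+RV_{21}R),\qquad R(0)=0 .\tag{4}$$

The reflection eigenvalues $r_1,\dots,r_N$ are the eigenvalues of $RR^\dagger$. A channel with $r_j>1$ is super-reflecting.

### A. White-noise disorder in a guide with $N$ modes

We make the isotropy assumption of the Dorokhov–Mello–Pereyra–Kumar theory [9], as in Ref. 3. The blocks $B$ and $F$ are independent centred Gaussian white noises. Omitting the factor $\delta(x-x')$, their covariances are

$$\langle B_{\nu,jl}\overline{B_{\nu',j'l'}}\rangle=b_{\nu\nu'}\delta_{jj'}\delta_{ll'},\qquad\langle BB\rangle=0,\qquad\langle F_{\nu,jl}\overline{F_{\nu',j'l'}}\rangle=\frac{\beta}{4}f_{\nu\nu'}\delta_{jj'}\delta_{ll'} .\tag{5}$$

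There are two symmetry classes.

- Without reciprocity ($\beta=2$), $\tilde F$ is an independent copy of $F$.
- With reciprocity ($\beta=1$), $\tilde F=F^T$ and $B=B^T$, so that $R=R^T$. The first covariance in Eq. (5) then has $\frac12(\delta_{jj'}\delta_{ll'}+\delta_{jl'}\delta_{lj'})$ in place of $\delta_{jj'}\delta_{ll'}$.

The real $2\times2$ matrices $b$ and $f$ are positive semidefinite, and their off-diagonal entries are the cross-correlations. We write $b_r,b_i,f_i$ for diagonal entries and assume $b_i>0$. We also set

$$\kappa=1+\tfrac12\beta(N-1).$$

For $N=1$, the RPA applied to Eq. (2) with $\langle\eta_\nu(x)\eta_\nu(x')\rangle=\Delta_\nu^2\delta(x-x')$ corresponds to $b_\nu=k^2\Delta_\nu^2/4$, $f_i=4b_i$ and $\sigma=2k\bar\eta$.

*The Fokker–Planck equation.* Let $p(R)$ be the probability density with respect to the flat measure $dR$, and let $\xi(R)$ be the fluctuating part of Eq. (4). In the Stratonovich interpretation,

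$$\partial_Lp=-\operatorname{div}J,\qquad J=-\frac{\sigma}{2}Rp-\frac12\big\langle\xi\,\operatorname{div}(p\,\xi)\big\rangle .\tag{6}$$

The process is invariant under $R\to URU'$ with unitary $U$ and $U'$, where $U'=U^T$ if $\beta=1$. Hence $p$ depends only on the $r_j$, and it suffices to evaluate $J$ at $R=\mathrm{diag}(\sqrt{r_j})$ with distinct positive $r_j$.

At such a point a change $\xi$ of $R$ changes $r_j$ by $2\sqrt{r_j}\,e_j$ to first order, where

$$e_j=\operatorname{Re}\xi_{jj}=-(1-r_j)\operatorname{Im}B_{r,jj}-(1+r_j)\operatorname{Re}B_{i,jj}-\sqrt{r_j}\,(F_i+\tilde F_i)_{jj}.\tag{7}$$

The three noises in Eq. (7) are uncorrelated, whatever the cross-correlations in Eq. (5). Their variances are $b_r/2$, $b_i/2$ and $f_i$, and they are independent for different $j$. Therefore $\langle e_je_l\rangle=\frac12Q(r_j)\delta_{jl}$, with

$$Q(r)=q(1-r)^2+Q_1r,\qquad q=b_r+b_i,\qquad Q_1=4b_i+2f_i .\tag{8}$$

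To compute $\operatorname{div}\xi$, note that $\xi$ is holomorphic in $R$. Its real divergence is thus twice the real part of the trace of its derivative. The map $\delta R\mapsto A\,\delta R+\delta R\,A'$ has trace $\kappa(\operatorname{tr}A+\operatorname{tr}A')$ in both classes, where $A'=A^T$ if $\beta=1$. Applying this to the fluctuating part of $V$ gives

$$\operatorname{div}\xi=2\kappa\operatorname{Re}\big[i\operatorname{tr}(V_{11}+V_{22}+2V_{21}R)\big]=2\kappa\sum_j\frac{\partial e_j}{\partial\sqrt{r_j}} .$$

Differentiating $\langle e_j^2\rangle=Q/2$ gives $\langle e_j\operatorname{div}\xi\rangle=\kappa\sqrt{r_j}\,Q'(r_j)$. The current along $r_j$ is then

$$2\sqrt{r_j}\operatorname{Re}J_{jj}=-r_j\Big[Q(r_j)\,\partial_jp+\big(\kappa Q'(r_j)+\sigma\big)p\Big].$$

No other component of $J$ acts on functions of the eigenvalues.

The flat measure has the Jacobian $|\Delta(r)|^\beta$, where $\Delta(r)=\prod_{j<l}(r_l-r_j)$ [10]. The eigenvalue density $P\propto|\Delta|^\beta p$ therefore satisfies

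$$\frac{\partial P}{\partial L}=\sum_j\frac{\partial}{\partial r_j}\,r_jQ(r_j)\,P_\infty\frac{\partial}{\partial r_j}\frac{P}{P_\infty},\tag{9}$$

with

$$\boxed{\;P_\infty(r_1,\dots,r_N)=\frac1Z\prod_{j<l}|r_j-r_l|^\beta\prod_{j=1}^N\frac{e^{-\sigma s(r_j)}}{Q(r_j)^{\kappa}},\qquad s(r)=\int_0^r\frac{dr'}{Q(r')}\;}\tag{10}$$

for $0\le r_j<\infty$. Here $Z$ is the normalization.

*Convergence to $P_\infty$.* We must still exclude a stationary flux through $r_j=\infty$, and show that the limit is unique. Equation (3) moves the plane spanned by the columns of $\binom R1$. The possible planes form a compact connected manifold $\mathcal M$, which is the Grassmannian for $\beta=2$ and the Lagrangian Grassmannian for $\beta=1$. Its invariant volume is $\det(1+RR^\dagger)^{-2\kappa}dR$ [10].

In the variables $y_j=r_j/(1+r_j)\in[0,1]$, Eq. (10) becomes

$$P_\infty\propto|\Delta(y)|^\beta\prod_jW(y_j),\qquad W=M^{-\kappa}e^{-\sigma s},\qquad M(y)=q-c\,y(1-y),\qquad c=4q-Q_1,\tag{11}$$

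with $ds=dy/M$. The factor $\prod_jW(y_j)$ is the density relative to the invariant volume.

Since $M>0$ on $[0,1]$, the function $\ln W$ is analytic there. The $y_j$ are the eigenvalues of the upper diagonal block of the orthogonal projector onto the plane. Thus $\prod_jW(y_j)$ is smooth on all of $\mathcal M$. The forward operator applied to it is a continuous invariant function. By Eq. (9) this function vanishes on a dense open set, and so it vanishes everywhere. Hence $P_\infty$ is stationary.

For uniqueness we use a standard result [11]. On a compact connected manifold, suppose that the noise fields and their brackets span every tangent space. Then the transition density is smooth and positive, and every initial law converges exponentially to a unique stationary law.

To check the hypothesis, let $\mathfrak k\oplus\mathfrak p$ be the Lie algebra of lossless transfer matrices, with $\mathfrak k$ block diagonal and $\mathfrak p$ block off-diagonal. Since $b_i>0$, the noise contains the fields $\alpha\mathfrak p$ for some non-real number $\alpha$. Their brackets contain $\alpha^2\mathfrak k$, $\alpha^3\mathfrak p$ and $\alpha^4\mathfrak k$. If $\alpha$ is imaginary, these fields span $\mathfrak k\oplus i\mathfrak p$. Otherwise they span the whole complexified algebra. In both cases they contain the compact algebra $\mathfrak k\oplus i\mathfrak p$, whose group acts transitively on $\mathcal M$. Equation (10) is therefore the limit $L\to\infty$.

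*A gas between two walls.* Put $\omega^2=cQ_1/4$. The identity $Q'^2+4\omega^2=4qQ$ gives $Q'=2\omega\tan(\omega s+\text{const})$, and hence

$$r_j-r_l=\sqrt{Q(r_j)Q(r_l)}\;\frac{\sin\omega(s_j-s_l)}{\omega}.$$

This extends to $\omega^2\le0$ by analyticity. In the variables $s_j=s(r_j)$ all powers of $Q$ cancel:

$$P_\infty(s_1,\dots,s_N)\propto\prod_{j<l}\left|\frac{\sin\omega(s_j-s_l)}{\omega}\right|^\beta e^{-\sigma\sum_js_j},\qquad0\le s_j\le s_\infty=\frac1\omega\arccos\Big(\frac{Q_1}{2q}-1\Big).\tag{12}$$

The eigenvalues thus form a gas in a box, and the mean gain acts as a uniform force. The repulsion is trigonometric for $2b_r>f_i$ and hyperbolic for $2b_r<f_i$. The map $r\to1/r$ reflects the box and reverses $\sigma$, which extends the gain–loss duality of Ref. 12.

For $N=1$ and $f_i=4b_i$, Eq. (9) is the RPA equation of Ref. 5, and the two signs of $\omega^2$ are its two regimes. (That equation requires $4A$ in the exponent of its solution, where Ref. 5 prints $2A$.) When $b_i,f_i\to0$ at fixed $\sigma>0$, we have $\omega\to0$ and $s_\infty\to\infty$. Then $b_rs\to r/(1-r)$, and Eq. (12) becomes the Laguerre ensemble [3].

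Let $n(s)$ be the mean density of the gas, so that the mean eigenvalue density is $\rho_N(r)=n(s)/Q(r)$. It is finite and positive at both walls. Integrating $\sum_j\partial P_\infty/\partial s_j=-N\sigma P_\infty$ over the box gives $n(s_\infty)=n(0)-N\sigma$. Consequently

$$\rho_N(r)\sim\frac{C}{r^2},\qquad\operatorname{Prob}(\operatorname{tr}RR^\dagger>t)\sim\frac Ct,\qquad C=\rho_N(0)-\frac{N\sigma}{q}>0 .\tag{13}$$

The second relation holds because Eq. (12) is bounded, so that two eigenvalues exceed $t$ with probability $O(t^{-2})$. The mean reflectance is therefore infinite for every $N$, however strong the mean absorption.

*Finite length.* For $\beta=2$ we adapt the free-fermion method of Beenakker and Rejaei [13]. (A solution for uniform absorption is announced in Ref. 4.) This case includes the one-mode problem, which Ref. 5 treated numerically.

Let $D=y(1-y)M$ and $\mathcal D=W^{-1}\partial_yDW\partial_y$. With $\kappa=N$,

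$$\mathcal D=D\,\partial_y^2+\big[q(1-2y)+(N-2)c\,y(1-y)(1-2y)-\sigma y(1-y)\big]\partial_y .$$

Define the Sturm–Liouville operator

$$\mathcal H=-\mathcal D+(N-1)\big[\sigma y-(N-2)c\,y(1-y)\big].\tag{14}$$

Let $\varphi_n$ be its eigenfunctions that are regular at $y=0$ and $y=1$, orthonormal with weight $W$. Their eigenvalues are $\epsilon_0<\epsilon_1<\cdots$.

In $\mathcal Dy^n$, the coefficient of $y^{n+2}$ is $cn(2N-3-n)$. This equals $c(N-1)(N-2)$ for both $n=N-1$ and $n=N-2$. For $n=N-1$, the coefficient of $y^{N}$ is $(N-1)[\sigma-c(N-2)]$. The potential in Eq. (14) cancels exactly these terms, so $\mathcal H$ preserves the polynomials of degree below $N$. By Sturm's oscillation theorem, $\varphi_0,\dots,\varphi_{N-1}$ are such polynomials. It follows that $\sum_j\mathcal H_j\Delta=\mathcal E_0\Delta$, where $\mathcal E_0=\sum_{n<N}\epsilon_n$.

The backward operator of Eq. (9) is therefore

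$$\sum_j\big[\mathcal D_j+2D(y_j)(\partial_j\ln\Delta)\partial_j\big]=-\Delta^{-1}\Big(\sum_j\mathcal H_j-\mathcal E_0\Big)\Delta .$$

Its eigenfunctions $\det[\varphi_{n_l}(y_j)]/\Delta(y)$ are analytic and symmetric, and hence smooth on $\mathcal M$. They are complete among symmetric functions with weight $P_\infty$. We expand the solution starting from $y_j=0$ in these functions and apply the Cauchy–Binet formula. The result is

$$P(y;L)=\frac{e^{\mathcal E_0L}}{N!}\,\Delta(y)\prod_jW(y_j)\;\det_{j,l}\left[\sum_{n\ge0}e^{-\epsilon_nL}\,\frac{\varphi_n^{(l-1)}(0)}{(l-1)!}\,\varphi_n(y_j)\right].\tag{15}$$

*Many modes.* We return to $P_\infty$, for either $\beta$, and let $N\to\infty$ with $Q$ and $m=\sigma/\kappa$ fixed. This keeps the ratio of the absorption length to the mean free path $1/(\kappa b_r)$ fixed.

We use the following theorem [14]. Consider a density proportional to $|\Delta(y)|^\beta\prod_je^{-N\beta U_N(y_j)/2}$ on $[0,1]^N$, with continuous $U_N\to U$ uniformly. The empirical distribution converges to the unique probability measure $\mu$ for which $U(y)-2\int\ln|y-y'|\,d\mu(y')$ is constant on the support and no smaller elsewhere. If this effective potential is strictly larger off the support, an eigenvalue at a fixed distance from the support is exponentially improbable in $N$.

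Equation (11) has this form, with $U=\ln M+ms$. Write the Stieltjes transform of the limiting density $\rho(r)$ as

$$G(\zeta)=\int\frac{\rho(r)\,dr}{\zeta-r}=\frac{Q'(\zeta)+m-Y(\zeta)}{2Q(\zeta)} .$$

Then $\rho=\operatorname{Im}Y(r+i0)/(2\pi Q)$, and the effective potential has $r$-derivative $\operatorname{Re}Y/Q$. It suffices to find a $Y$, analytic off the support, with three properties:

- it is positive imaginary on the upper side of the support;
- it is $o(\zeta)$ at infinity, so that $G\sim1/\zeta$;
- it equals $Q'+m$ at the zeros of $Q$, so that $G$ has no poles.

These zeros are either negative, or lie on the unit circle away from $1$. We take them to be distinct, the double zero following by continuity. All square roots are principal.

For $|m|\le Q_1$, take

$$Y=\sqrt{q/Q_1}\;\frac{Q_1+m+(Q_1-m)\zeta}{\sqrt{-\zeta}} .$$

At a zero of $Q$, Eq. (8) gives $\sqrt{-\zeta}=\sqrt{q/Q_1}\,(1-\zeta)$ and $Q'=Q_1(1+\zeta)/(1-\zeta)$. Hence $Y=Q'+m$ there, and

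$$\rho(r)=\sqrt{\frac q{Q_1}}\;\frac{Q_1+m+(Q_1-m)r}{2\pi\sqrt r\;Q(r)},\qquad0<r<\infty .\tag{16}$$

For $m>Q_1$, take $Y=\sqrt{4mq\,(1/r_+-1/\zeta)}$, with $r_+$ as in Eq. (17) below. At a zero of $Q$ we have $Q'^2=Q_1^2-4qQ_1$ and $Q'=2q-Q_1-2q/\zeta$. These give $(Q'+m)^2=Y^2$. Also $\operatorname{Re}(Q'+m)>0$, because $Q'$ is either imaginary or smaller than $Q_1$ in modulus. The sign of the root is therefore correct. Finally, $Y>0$ for $r>r_+$, so the effective potential increases beyond the support. Thus

$$\rho(r)=\frac{\sqrt{mq}}{\pi Q(r)}\sqrt{\frac1r-\frac1{r_+}},\qquad0<r<r_+=\frac{4mq}{(m-Q_1)(m-Q_1+4q)} .\tag{17}$$

The case $m<-Q_1$ follows from $r\to1/r$.

The edge $r_+$ decreases with $m$, and it equals $1$ at $m=Q_1+2\sqrt{qQ_1}$. A medium that absorbs on average therefore has two thresholds.

1. For $m>Q_1+2\sqrt{qQ_1}$, a super-reflecting channel is exponentially improbable.
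2. For $Q_1<m<Q_1+2\sqrt{qQ_1}$, a finite fraction of the channels super-reflect. The reflectance per mode, read from the $\zeta^{-2}$ term of $G$, is $a-\sqrt{a^2-1}<1$, where $a=1+(m-Q_1)/2q$. Diffuse illumination is thus attenuated, while a suitably shaped wavefront is amplified.
3. For $|m|<Q_1$, the spectrum is unbounded. The limiting density decays as $r^{-3/2}$, more slowly than the finite-$N$ law (13).

The threshold $m=Q_1$ does not depend on the real disorder. For uniform gain $Q_1=0$, and both thresholds merge at $m=0$.

### B. White-noise disorder of arbitrary strength

We now return to Eq. (1) and make no assumption about the phase. Let $\bar\eta=0$, and let $\eta_r$ and $\eta_i$ be independent white noises with $\Delta_r^2=2\Delta_i^2$. This is the boundary between the two regimes of Ref. 5.

The variable $z=z_1+iz_2=E'/E=ik(R-1)/(R+1)$ obeys $z'=-z^2-k^2-k^2\eta$. With $\lambda=k^4\Delta_r^2/2$, its density satisfies

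$$\partial_Lp=\mathcal Ap\equiv\lambda\,\partial_1^2p+\frac\lambda2\,\partial_2^2p+\partial_1\big[(z_1^2-z_2^2+k^2)p\big]+\partial_2\big[2z_1z_2\,p\big].\tag{18}$$

Consider the function

$$\phi(z,t)=t\,\exp\Big[-t(|z|^2+k^2)+\lambda t^2z_1-\tfrac13\lambda^2t^3\Big].\tag{19}$$

Functions of this form solve Hermitian multichannel problems in the work of Fyodorov [4] and, closest to ours, of Grabsch [15]. In Grabsch's one-vector equation a real variable is coupled to an even number of transverse components. Equation (18) has one transverse component, and the ratio 2:1 is what allows the same form to work.

Direct differentiation gives

$$\mathcal A\phi=\partial_t\big[t(2z_1-\lambda t)\phi\big].\tag{20}$$

Indeed, both sides equal $\phi$ times

$$4z_1-3\lambda t+t(\lambda t-2z_1)\big(|z|^2+k^2-2\lambda tz_1+\lambda^2t^2\big).$$

The bracket in Eq. (20) vanishes at $t=0$ and $t=\infty$. Hence $\int_0^\infty\phi\,dt$ solves $\mathcal Ap=0$.

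At fixed $t$, the function $\phi$ is a Gaussian in $z$ centred at $\lambda t/2$. Its mass is $\pi e^{-k^2t-\lambda^2t^3/12}$, which fixes the normalization. To pass to $R$ we use

$$|z|^2+k^2=\frac{2k^2(1+r)}{|1+R|^2},\qquad z_1=-\frac{2k\operatorname{Im}R}{|1+R|^2},\qquad d^2z=\frac{4k^2\,d^2R}{|1+R|^4},$$

and substitute $t=|1+R|^2u/2k^2$. In terms of the disorder strength $g=k\Delta_r^2/4$, the density of $R$ in the complex plane is

$$\boxed{\;P(R)=\frac1{\pi I(g)}\int_0^\infty du\;u\,\exp\Big[-(1+r)u-g\,u^2|1+R|^2\operatorname{Im}R-\frac{g^2u^3}{6}|1+R|^6\Big]\;}\tag{21}$$

where $I(g)=\int_0^\infty e^{-v-g^2v^3/3}dv$.

It remains to check the point $z=\infty$, that is, $R=-1$. Completing the square in $\lambda t$ shows that the exponent in Eq. (19) is at most $-t(|z|^2+k^2)/4=-(1+r)u/4$. We may therefore differentiate Eq. (21) under the integral, and $P$ is smooth at $R=-1$. So $P$ is smooth on the Riemann sphere, and the stationary equation holds everywhere by continuity.

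The diffusion (2) is elliptic except at $R=-1$. There the double brackets of the two noise fields with the drift are proportional to $1+R^2$ and $i(1+R^2)$, and they span the tangent plane. The process is thus strong Feller and irreducible. By Doob's theorem [11], Eq. (21) is the unique stationary law and attracts every initial condition.

As $g\to0$, Eq. (21) tends to the RPA result $1/[\pi(1+r)^2]$. For $g>0$ the phase is not uniform and is correlated with $r$. The symmetry $z\to\bar z$ sends $r$ to $1/r$, so the reflectance has the tail $C(g)/r^2$ with $C(g)=\pi P(0)$.

The inverse localization length $\gamma=\lim L^{-1}\ln|E(L)/E(0)|$ also follows. Since $z_1=(\ln|E|)'$ is integrable, the ergodic theorem gives $\gamma=\langle z_1\rangle=\lambda\langle t\rangle/2$. Explicitly,

$$C(g)=\frac1{I(g)}\int_0^\infty u\,e^{-u-g^2u^3/6}\,du,\qquad\gamma=k\,g^{1/3}\,\frac{\mathrm{Hi}'(-g^{-2/3})}{\mathrm{Hi}(-g^{-2/3})},\tag{22}$$

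where $\mathrm{Hi}(x)=\pi^{-1}\int_0^\infty e^{xt-t^3/3}dt$ is Scorer's function.

For weak disorder, $C=1-2g^2+O(g^4)$ and $\gamma\simeq k^2\Delta_r^2/4$. This $\gamma$ is twice the value for the real disorder alone. For strong disorder, $C\propto g^{-2/3}$ and $\gamma\propto k\,g^{1/3}$. The RPA value $C=1$ then overestimates the probability of large reflection by an unbounded factor.

### C. Cross-correlated telegraph disorder

Finally we take the second model of Ref. 5, in which one two-valued process drives both parts of the index:

$$\eta=\varepsilon(\alpha_r+i\alpha_i)\chi(x)+i\varepsilon^2\bar\eta,\qquad\chi=\pm1,\qquad\langle\chi(x)\chi(x')\rangle=e^{-\Gamma|x-x'|},\qquad\alpha_i\neq0 .$$

We let $\varepsilon\to0$ at fixed $\Gamma/k$, which keeps the amplification and localization lengths comparable. We use the perturbed test function method [16].

The pair $(R,\chi)$ is a Markov process on a compact space, so it has a stationary law. Its generator is

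$$\mathcal G=2k\,\partial_\theta+\mathcal F+\varepsilon\chi X+\varepsilon^2X_*,$$

where the flip operator satisfies $\mathcal F\chi=-\Gamma\chi$. The two vector fields are

$$X=\tau(1+R)^2\partial_R+\text{c.c.},\qquad X_*=-\tfrac12k\bar\eta\,(1+R)^2\partial_R+\text{c.c.},\qquad\tau=\tfrac12ik(\alpha_r+i\alpha_i).$$

Split $X=X_{-1}+X_0+X_1$, where $X_n$ raises the harmonic in $\theta$ by $n$. Explicitly, $X_1=\tau R^2\partial_R+\bar\tau\,\partial_{\bar R}$, and $X_{-1}$ is its complex conjugate.

For a function $h(r)$ that is smooth on the sphere, define $h_1=\sum_nX_nh/(\Gamma-2ikn)$. The terms of order $\varepsilon$ then cancel:

$$\mathcal G(h+\varepsilon\chi h_1)=\varepsilon^2(Xh_1+X_*h)+O(\varepsilon^3).$$

The left side has zero mean in any stationary law. Moreover, every smooth function of $R$ with zero $\theta$-average has mean $O(\varepsilon)$. This is because it can be written as $2k\,\partial_\theta\psi=\mathcal G\psi+O(\varepsilon)$ with $\psi$ smooth. Hence the $\theta$-average of $Xh_1+X_*h$ has mean $O(\varepsilon)$.

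To evaluate this average we use

$$X_0^2h=4k^2\alpha_i^2\,r(rh')',\qquad X_{-1}X_1h=\frac{k^2}4\big[\alpha_r^2(1-r)^2+\alpha_i^2(1+r)^2\big](rh')'-ik^2\alpha_r\alpha_i\,rh' .$$

The $\theta$-average of $X_*h$ is $-2k\bar\eta\,rh'$. Summing over $n$ gives

$$\big\langle Q(r)(rh')'-\sigma rh'\big\rangle=O(\varepsilon),\tag{23}$$

where $Q$ is given by Eq. (8) and

$$b_\nu=\frac{k^2\alpha_\nu^2\,\Gamma}{2(\Gamma^2+4k^2)},\qquad f_i=\frac{2k^2\alpha_i^2}{\Gamma},\qquad\sigma=2k\bar\eta-\frac{4k^3\alpha_r\alpha_i}{\Gamma^2+4k^2}.\tag{24}$$

The operator in Eq. (23) is $\mathcal D$ for $N=1$. Let $\psi(y)$ be smooth with $\int_0^1\psi W\,dy=0$. Then $\mathcal Dh=\psi$ has a solution that is smooth on $[0,1]$, given by $\partial_yh=(DW)^{-1}\int_0^y\psi W$. Equation (23) thus gives $\langle\psi\rangle=O(\varepsilon)$. Every smooth observable therefore has, up to $O(\varepsilon)$, the mean given by a uniform phase and by Eq. (10) with $N=1$ and the parameters (24).

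In this limit the telegraph equations of Ref. 5 reduce to the white-noise form, with $f_i=4b_i$ and no shift of $\sigma$. Equation (24) shows that this is correct only for $\Gamma\gg k$. In general the boundary between the two regimes lies at

$$\alpha_r^2=2\alpha_i^2\,(1+4k^2/\Gamma^2).$$

In addition, the cross-correlation acts as a mean gain or loss. By Eq. (12), the probability of super-reflection is $1/(1+e^{\sigma s_\infty/2})$. It exceeds one half at $\bar\eta=0$ whenever $\alpha_r\alpha_i>0$.

To summarize, random gain turns the Laguerre ensemble of reflection eigenvalues into a gas confined to a finite box, for any number of modes. The far wall of the box produces the $1/r^2$ tail at finite $N$, and an unbounded spectrum over a range of mean absorption at large $N$. For one mode, the same law governs weak telegraph disorder, and the boundary between its two regimes is exactly solvable at every disorder strength when the mean gain vanishes. The multimode results assume isotropy. Strong disorder at other variance ratios or at nonzero mean gain remains open, as does telegraph disorder beyond the limit treated here.
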